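\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\title{The limit shape of continuum growth models with convex grains in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A region of $\R^d$ grows by absorbing a translate of a symmetric convex body $K$ each time a point of a space-time Poisson process falls inside it. When $K$ is a ball, this is Deijfen's continuum growth model, and it also describes the $\infty$-parent spatial $\Lambda$-Fleming-Viot process with a fixed radius. We determine the limit shape as $d\to\infty$, uniformly in $K$ and in the direction, up to a relative error $O(d^{-2}(\log d)^{-3})$. The speed is that of a branching random walk, reduced by a Brunet--Derrida term whose length scale, $d(\log d+\frac32\log\log d)$, is the same for every grain. This universality rests on the sharp Young inequality and on the solution of Bourgain's slicing problem. We deduce an explicit expansion of the speed for balls. We also show that in high dimension the limit shape is always within a factor $1.18$ of an ellipsoid, and that for cubes it is not an ellipsoid.
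\end{abstract}

\tableofcontents

\section{Introduction}

The first quantity one would like to predict for an expanding population is its speed. For stochastic models, subadditivity usually shows that the occupied area grows linearly and approaches a deterministic shape, but it identifies neither the speed nor the shape. Computing them is one of the oldest problems of first-passage percolation (see \cite{ADH}). It has been considered for lattice models and for models in the continuum.

On the lattice, the basic example is the model of Eden \cite{Eden} and Richardson \cite{Rich}, and explicit answers have come from letting the dimension grow. Kesten \cite{Kesten} found the order of the speed along an axis and along the diagonal. The leading term along an axis is due to Dhar \cite{Dhar}, with an extension to other passage times in \cite{AT}. On the diagonal, Martinsson \cite{Mart} showed that the first moment bound (see \cite{CEG}) is asymptotically attained. Kumar and Dhar \cite{KD} improved such bounds by using the fact that a site is occupied at most once. For the related model of directed polymers, corrections in high dimension were studied non-rigorously in \cite{CD,PS}.

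In the continuum, Deijfen \cite{Deijfen} introduced a model in which balls are added around Poisson points falling in the occupied area. She proved that the limit shape is a ball, and her assumptions on the radii were relaxed in \cite{DHB,GM}. A closely related process, the $\infty$-parent spatial $\Lambda$-Fleming-Viot process (SLFV), was constructed by Louvet \cite{Louvet} as a strong selection limit in population genetics. Louvet and V\'eber \cite{LV} proved that it grows linearly in the plane, for elliptical events, and estimated its speed numerically. For these models the value of the speed is unknown in every dimension $d\ge2$, and so is the way in which the limit shape depends on the added set, which we call the \emph{grain}. To our knowledge, even the leading order as $d\to\infty$ has not been established. The corresponding first-order result for static continuum percolation is due to Penrose \cite{Penrose}.

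We answer both questions in high dimension, for a fixed symmetric convex grain.
\begin{enumerate}
\item The limit shape is asymptotically that of the branching random walk obtained by ignoring overlaps. This holds uniformly over grains and directions.
\item The relative loss of speed caused by overlaps is an explicit multiple of $L^{-2}$, up to an error $O(d/L^3)$, where $L=d(\log d+\frac32\log\log d)$ for every grain.
\end{enumerate}
We do not obtain an exact formula in a fixed dimension, and we do not treat random grains.

Corrections of the form $L^{-2}$ were predicted by Brunet and Derrida \cite{BD} for fronts made of $e^L$ particles, and proved in one dimension in \cite{BG,MMQ}. Our model has no large population parameter, and $L$ comes from the volume available in the transverse directions. We borrow several ideas from this literature: the comparison with a branching process confined to a strip \cite{BG}, the sine weight for such a process \cite{Kesten78,BBS}, and the role of rare approaches to the edge of the strip \cite{BDMM}. Our upper bound starts from the same observation as \cite{KD}. In the lower bound, discarding the lineages which are met by another one follows Martinsson's use of uncontested particles \cite{MartCube}.

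Section~\ref{sec:def} contains the definitions and the statements. The upper bound on the speed is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:cor} derives the consequences for particular grains. The estimates on a single random walk which both bounds use are collected in Section~\ref{sec:tech}.

\section{Definitions and main results}\label{sec:def}

\subsection{The growth process and its limit shape}

\paragraph{Definition}
Let $K\subset\R^d$ be a convex body with $K=-K$, and let $\Pi$ be a Poisson point process on $(0,\infty)\times\R^d$ with Lebesgue intensity. A \emph{path} on $[s,t]$ from $x$ is a finite sequence of points $z_i=(t_i,x_i)$, $0\le i\le n$, with
\[
z_0=(s,x),\qquad t_0<t_1<\dots<t_n\le t,\qquad x_i-x_{i-1}\in K .
\]
We allow $n=0$. We identify the path with the right-continuous step function $X$ which jumps to $x_i$ at time $t_i$. It is \emph{open} if $z_1,\dots,z_n\in\Pi$. Paths start from $(0,0)$ unless stated otherwise.

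\begin{defn}
Let $\xi_t$ be the set of endpoints $X_t$ of open paths on $[0,t]$. The growth process with grain $K$ is $(\xi_t+K)_{t\ge0}$.
\end{defn}

Thus a point $(t,x)\in\Pi$ adds $x+K$ to the occupied area exactly when $x$ is already occupied. For a ball this is the model of \cite{Deijfen} with constant radius. In the $\infty$-parent SLFV with events of radius $r$, started from one such ball, an event is added when it overlaps the occupied area in positive volume \cite[Section~2.3]{Louvet}. Its occupied area is therefore $\xi_t+B(0,r)$, where $\xi$ is built from $K=B(0,2r)$.

Dilating $K$ by $s$ multiplies all speeds by $s^{d+1}$. We assume that $\mathrm{Vol}(K)=1$, except in Corollary~\ref{cor:ball}.

\paragraph{Limit shape}
For $u,\theta\in\R^d$, set
\[
M_t(u)=\max_{x\in\xi_t}u\cdot x,\qquad
\Lambda(\theta)=\int_K e^{\theta\cdot x}dx,\qquad
h_0(u)=\inf_{s>0}\frac{\Lambda(su)}{s}.
\]
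The function $h_0$ is the speed of the branching random walk in which each particle gives birth at rate $1$, with displacements uniform in $K$.

\begin{prop}\label{prop:shape}
For each $u$, $M_t(u)/t$ converges almost surely and in $L^1$ to a constant $h(u)\le h_0(u)$. The convex hull of $\xi_t/t$ converges almost surely to the compact convex set $\cW(K)$ with support function $h$.
\end{prop}

The proof is standard and is given in Section~\ref{sec:tech}. We call $\cW(K)$ the limit shape. For a ball, it is the ball appearing in the shape theorem of \cite{Deijfen}.

\subsection{The speed in high dimension}

For $u\ne0$, the function $s\mapsto\Lambda(su)/s$ is strictly convex and tends to infinity at $0$ and at $\infty$. Hence every ray from the origin contains exactly one vector $\theta$ with
\begin{equation}\label{eq:crit}
\theta\cdot\nabla\Lambda(\theta)=\Lambda(\theta).
\end{equation}
We call it \emph{critical}. It satisfies $h_0(\theta)=\Lambda(\theta)$. Since $h$ is homogeneous, its values at critical vectors determine $\cW(K)$. Set
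\[
\sigma^2(\theta)=\int_K(\theta\cdot x)^2e^{\theta\cdot x}dx,
\qquad
L=d\Big(\log d+\frac32\log\log d\Big).
\]
At critical vectors, $\Lambda$ and $\sigma^2$ lie between $1$ and a universal constant (Lemma~\ref{lem:moments}).

\begin{thm}\label{thm:main}
There are universal constants $C$ and $d_0$ such that, for every $d\ge d_0$, every symmetric convex body $K\subset\R^d$ of volume $1$ and every critical $\theta$,
\[
\left|\,h(\theta)-\Lambda(\theta)+\frac{\pi^2\sigma^2(\theta)}{2L^2}\,\right|\le\frac{C}{d^2(\log d)^3}.
\]
\end{thm}

The theorem is the combination of Propositions~\ref{prop:upper} and~\ref{prop:lower}. The error amounts to changing $L$ by $O(d)$, so the coefficient $3/2$ is determined.

\begin{rem}
The following heuristic is not used in the proofs, but explains them. In time $t$, the descendants of a point spread over a volume of about $t^{d/2}$. A lineage which falls behind by more than $\frac d2\log t$, as measured by $\theta$, therefore enters an area which is already occupied. This confines it to a strip of some width $L$. Up to errors of order $d$, the constraint is felt when the lineage comes within distance $d$ of both edges of the strip. Such approaches occur at rate $d/L^3$. The relevant time is thus $t=L^3/d$, and $L=\frac d2\log(L^3/d)+O(d)$ gives the value above.
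\end{rem}

\subsection{Balls, cubes and general grains}

The next two results are proved in Section~\ref{sec:cor}. Let $V_d$ be the volume of the unit ball, and let $\Upsilon$ be the first coordinate of a uniform point in it.

\begin{cor}\label{cor:ball}
The speed of Deijfen's model with radius $r$ is
\[
V_d\,r^{d+1}c_d\left(1-\frac{\pi^2}{L^2}+O\Big(\frac1{d^2(\log d)^3}\Big)\right),
\]
where
\[
c_d=\min_{s>0}\frac{\E e^{s\Upsilon}}{s}=\sqrt{\frac ed}\Big(1-\frac5{4d}+O(d^{-2})\Big).
\]
The speed of the $\infty$-parent SLFV with events of radius $r$ and intensity $dt\,dx$ is given by the same formula with $2r$ in place of $r$.
\end{cor}

Let $\mathcal E(K)$ be the ellipsoid with support function $u\mapsto(\int_K(u\cdot x)^2dx)^{1/2}$.

\begin{cor}\label{cor:ellipsoid}
For all large $d$ and every symmetric convex body $K$ of volume $1$,
\[
1.56\,\mathcal E(K)\subset\cW(K)\subset1.84\,\mathcal E(K).
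\]
If $K$ is a cube and $d$ is large, then $\cW(K)$ is not an ellipsoid.
\end{cor}

\subsection{Counting paths}

\paragraph{Notation}
In the proof of Theorem~\ref{thm:main} we fix $K$ and a critical $\theta$, and write $\Lambda,\sigma^2$ for $\Lambda(\theta),\sigma^2(\theta)$. The dimension is always large enough. The constants $c,C>0$, and all asymptotic notation, are uniform in $K$ and $\theta$. We set
\[
w=d^2(\log d)^3,\qquad\text{so that}\qquad L=\frac d2\log w\quad\text{and}\quad\frac d{L^3}\asymp\frac1w .
\]

The slicing theorem of Klartag and Lehec \cite{KL}, which builds on \cite{Guan}, states that the covariance matrix of the uniform measure on a convex body of volume $1$ in $\R^d$ has determinant at most $C^d$. Volume-preserving linear maps leave the law of $\Pi$ unchanged. After applying one, we may therefore assume that
\begin{equation}\label{eq:slicing}
\int_K(u\cdot x)^2dx\le C|u|^2\qquad\text{for all }u\in\R^d.
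\end{equation}

\paragraph{The tilted walk}
Let $\nu$ be the measure on paths on $[0,t]$ which is Lebesgue measure on $(z_1,\dots,z_n)$ for each $n\ge1$, and gives mass $1$ to the path without jumps. The multivariate Mecke formula \cite[Theorem~4.4]{LP} gives, for $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{X\text{ open}}F(X,\Pi\setminus X)=\int\E F(X,\Pi)\,\nu(dX).
\end{equation}
The same formula, with a product of copies of $\nu$, applies to several paths which use disjoint sets of points.

Let $\bP$ be the law of the compound Poisson process with L\'evy measure $e^{\theta\cdot x}1_K(x)dx$. Comparing densities, we have on $[0,t]$
\begin{equation}\label{eq:tilt}
\nu(dX)=e^{S_t}\,\bP(dX),\qquad\text{where }S_t=\Lambda t-\theta\cdot X_t .
\end{equation}
By \eqref{eq:crit}, $S$ is a centred L\'evy process under $\bP$, with variance $\sigma^2t$. It measures how far the path lags behind the branching random walk. We write $m=\bE X_1$.

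\section{Upper bound on the speed}\label{sec:upper}

In this section we prove the following half of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:upper}
We have $h(\theta)\le\Lambda-\pi^2\sigma^2/(2L^2)+C/w$.
\end{prop}

Let $C_1$ be a large constant, to be chosen in Lemma~\ref{lem:sat}, and set
\begin{gather*}
L_1=L+C_1d,\qquad L_2=L_1+d,\qquad L_3=L_2+2d,\qquad n=\lceil\log d\rceil,\qquad T=nw,\\
A=\frac{\pi^2\sigma^2w}2,\qquad a=\frac{2A}{L_3^3}\asymp\frac1d,\qquad\alpha=\frac{3a}2 .
\end{gather*}
We shall estimate
\[
Z=\E\sum_{x\in\xi_T}e^{-(1-\alpha)(\Lambda T-\theta\cdot x)} .
\]
Let $\mathcal C$ be the set of paths on $[0,T]$ such that $S_{t'}-S_t\le L_1$ whenever $0\le t'-t\le3w$. Write $Z=Z_1+Z_2$, where $Z_1$ is the contribution of the points which are reached by some open path in $\mathcal C$.

\subsection{Paths which never fall far behind}

\begin{lem}\label{lem:Z1}
We have $Z_1\le\exp(-nA/L_3^2+Cn)$.
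\end{lem}

\begin{proof}
By \eqref{eq:mecke} and \eqref{eq:tilt}, $Z_1\le\bE[e^{\alpha S_T};\mathcal C]$. For $1\le j\le n$, let $q_j$ be the infimum of $S$ over $[(j-1)w,jw]$, rounded down to a multiple of $d$. Set $q_0=q_{-1}=0$ and $\Delta_j=q_j-q_{j-1}$.

On $\mathcal C$, during the $j$-th interval, $S$ stays between $q_j$ and $\min(q_{j-1},q_{j-2})+L_2$. The distance between these levels is
\[
y_j=L_2-\Delta_j-\Delta_{j-1}^+\ge0 .
\]
In particular $\Delta_n^+\le L_2$. Using $2\Delta_j^+=\Delta_j+|\Delta_j|$, we get
\begin{equation}\label{eq:tele}
\sum_{j=1}^n(y_j-L_2)\le-\frac32q_n-\frac12\sum_{j=1}^n|\Delta_j|+L_2 .
\end{equation}
We also have $S_T\le q_n+L_2$ on $\mathcal C$.

By Lemma~\ref{lem:confine} and convexity, the probability that $S$ stays in a given interval of length $y$ for a time $w$ is at most
\[
C\exp\Big(-\frac A{(y+2d)^2}\Big)\le C\exp\Big(-\frac A{L_3^2}+a(y-L_2)\Big).
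\]
Fix the values of $q_1,\dots,q_n$, and apply this bound and the Markov property $n$ times. By \eqref{eq:tele} and the choice of $\alpha$, the terms involving $q_n$ cancel. Summing over $\Delta_1,\dots,\Delta_n\in d\mathbb Z$ gives
\[
Z_1\le e^{(\alpha+a)L_2}\Big(Ce^{-A/L_3^2}\sum_{k\in\mathbb Z}e^{-ad|k|/2}\Big)^n .
\]
This proves the lemma, since $ad\asymp1$ and $aL_2\le Cn$.
\end{proof}

\subsection{Paths which enter a saturated area}

For the remaining points we do not count all the paths which reach them. We forget the portion along which the path falls behind, and keep only the Poisson point at which this portion ends.

\begin{lem}\label{lem:sat}
If $C_1$ is large enough, then $Z_2\le e^{-cd}$.
\end{lem}

\begin{proof}
Call a path on $[0,T]$ \emph{tame} if it jumps in every time interval of length $d$, and if
\[
|X_{t'}-X_t-(t'-t)m|\le C\sqrt{dw}\qquad\text{whenever }0\le t'-t\le4w.
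\]
The jump rate under $\bP$ is at least $1$. Together with Lemma~\ref{lem:moments}(iii), applied on the intervals $[jw,(j+5)w]$, this shows that $\bP(\text{not tame})\le e^{-cd}$ for a suitable $C$. By Lemma~\ref{lem:moments}(ii),
\begin{equation}\label{eq:crude}
\bE e^{\alpha S_t}+\bE e^{2\alpha S_t}\le e^{C(\log d)^4}\qquad(t\le T).
\end{equation}
By \eqref{eq:tilt} and the Cauchy--Schwarz inequality, the endpoints of paths which are not tame contribute at most $e^{-cd}$ to $Z$.

Now take a tame open path outside $\mathcal C$, and times $t<t'\le t+3w$ with $S_{t'}-S_t>L_1$. Let $z_i$ and $z_j$ be its last points up to times $t$ and $t'$. Between jumps, $S$ increases at rate $\Lambda\le3$. Hence $i<j$, and $z_j-z_i$ belongs to
\[
\mathcal R=\big\{(s,x):\ 0<s\le4w,\ |x-sm|\le C\sqrt{dw},\ \Lambda s-\theta\cdot x\ge L_1-3d\big\}.
\]
So the endpoint is produced by three successive pieces: an open path with last point $z$, a point $z'\in\Pi\cap(z+\mathcal R)$, and an open path from $z'$ up to time $T$. The pieces use distinct points of $\Pi$, and the weight in $Z$ factorizes over them.

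By the Mecke formula and \eqref{eq:crude}, the first and third pieces together contribute a factor at most $(1+\Lambda T)e^{C(\log d)^4}=e^{o(d)}$. A ball of radius $C\sqrt{dw}$ has volume at most $(C'w)^{d/2}$, with $C'$ independent of $C_1$. The second piece therefore contributes at most
\[
4w\,(C'w)^{d/2}e^{-(1-\alpha)(L_1-3d)}=\exp\big((\tfrac12\log C'+3-C_1)d+o(d)\big).
\]
It suffices to take $C_1=\frac12\log C'+5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since $nA/L_3^2=O((\log d)^2)$, the two lemmas give $\log Z\le-nA/L_3^2+Cn<0$. The set $\xi_{(k+1)T}$ is the union of the processes started at time $kT$ from the points of $\xi_{kT}$. By induction,
\[
\E\exp\big((1-\alpha)(M_{kT}(\theta)-\Lambda kT)\big)\le Z^k .
\]
Jensen's inequality and Proposition~\ref{prop:shape} yield
\[
h(\theta)\le\Lambda+\frac{\log Z}{(1-\alpha)T}\le\Lambda-\frac{\pi^2\sigma^2}{2L_3^2}+\frac Cw .
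\]
Finally, $L_3=L+O(d)$, so $L_3^{-2}=L^{-2}+O(1/w)$.
\end{proof}

\section{Lower bound on the speed}\label{sec:lower}

We now prove the other half of the theorem.

\begin{prop}\label{prop:lower}
We have $h(\theta)\ge\Lambda-\pi^2\sigma^2/(2L^2)-C/w$.
\end{prop}

We first define a family of good paths which move at the required speed. We then show that good paths rarely merge, so that their second moment can be computed as on a tree.

Let $\delta\in(0,1/4)$ be a small constant, to be chosen in Lemma~\ref{lem:period}, and set
\begin{gather*}
p=\delta w,\qquad \ell=\frac d2\log p-2d,\qquad
\lambda=\frac{\pi^2\sigma^2}{2\ell^2},\qquad \gamma=\lambda+\frac2p,\\
D=\frac d{\sqrt{\log d}},\qquad b=\frac{d^2}{(\log d)^5},\qquad
\zeta(t)=\frac d2\log\frac p{\max(t,b)}\quad(0\le t\le p).
\end{gather*}
Note that $\ell=L+O(d)$, $\lambda p\asymp\delta\log d$, $\gamma\le2\lambda$ and $\zeta\le4d\log\log d$. Let
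\[
f(u)=\sin(\pi u/\ell),\qquad I=[\delta\ell,(1-\delta)\ell].
\]
We use the \emph{level} $U_t=U_0+S_t-\gamma t$, which is the lag behind a front of speed $\Lambda-\gamma$. A path is \emph{regular} on a time interval if it has at most $d^3$ jumps there, and if $|U_{t'}-U_t|\le D$ for all $t,t'$ in the interval with $|t'-t|\le b$. By Lemma~\ref{lem:moments}(ii), Doob's inequality and a Poisson tail bound, on an interval of length at most $p$ we have
\begin{equation}\label{eq:regular}
\bP(\text{not regular})\le d^Ce^{-cD^2/b}\le e^{-c'(\log d)^4}.
\end{equation}

\subsection{Construction of the good paths}

\begin{lem}\label{lem:period}
One can choose $\delta$ so that the following holds. For each initial level $U_0=u\in I$ there is a set $\cG(u)$ of regular paths on $[0,p]$, depending measurably on $u$, on which
\begin{enumerate}
\item[(a)] $d\le U_t\le\ell-d$ for all $t\le p$, and $U_p\in I$;
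\item[(b)] $U_{t'}\le\ell-\zeta(t')$ and $U_{t'}-U_t\le\ell-\zeta(t'-t)$ for all $0\le t\le t'\le p$;
\end{enumerate}
and which satisfies
\begin{equation}\label{eq:exact}
\bE[f(U_p);\cG(u)]=e^{-\gamma p}f(u).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a change of measure.} We use the notation of Lemma~\ref{lem:gen}. Thus $\bP^\circ$ is the law with the jumps of $U$ larger than $d/2$ removed, $\cA$ is its generator, and $\tau$ is the exit time of $[d,\ell-d]$. On this interval $\kappa=-\cA f/f=\lambda(1+O(1/d))$. Define $\bQ$ by the positive $\bP^\circ$-martingale
\[
\frac{f(U_{t\wedge\tau})}{f(u)}\exp\Big(\int_0^{t\wedge\tau}\kappa(U_s)ds\Big).
\]
Up to time $\tau$, the generator of $U$ under $\bQ$ is $\cA^fG=\cA(fG)/f+\kappa G$.

With $x=u/\ell$, let $g(u)=x+12x(1-x)$, $G_+=g/f$ and $G_-(u)=G_+(\ell-u)$. Since $\pi x(1-x)\le\sin\pi x$, we have $g\le1+4f$. Lemma~\ref{lem:gen} gives $\cA g=-(24/\pi^2+o(1))\lambda\le-2.4\lambda$. Hence
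\[
\cA g+\kappa g\le-2.4\lambda-\lambda g+2.1\lambda(1+4f)\le\lambda(9f-g).
\]
The same holds for the reflection of $g$, so $\cA^fG_\pm\le\lambda(9-G_\pm)$. By Dynkin's formula, from any starting level $u\in[d,\ell-d]$,
\begin{equation}\label{eq:lyap}
\bE_{\bQ}[G_\pm(U_t);t<\tau]\le e^{-\lambda t}G_\pm(u)+9,
\qquad
\bQ\Big(\sup_{s\le t\wedge\tau}G_\pm(U_s)\ge B\Big)\le\frac{G_\pm(u)+9\lambda t}B .
\end{equation}
Observe that $G_\pm\le C/\delta$ on $I$, that $G_+\le5$ on $(0,\ell/2]$, and that $G_+\ge\ell/(2\pi y)$ within distance $y\le\ell/2$ of $\ell$. The Markov property now gives two estimates, both for visits up to time $\tau$.
\begin{enumerate}
\item[(V1)] Starting in $I$, the probability of coming within distance $y$ of $\{0,\ell\}$ during a given time interval of length $t$ is at most $C(y/\ell)(\delta^{-1}+\lambda t)$.
\item[(V2)] Starting below $\ell/2$, the probability of coming within distance $y$ of $\ell$ by time $t$ is at most $C(y/\ell)(1+\lambda t)$.
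\end{enumerate}

\emph{Step 2: the conditions are likely under $\bQ$.} In this step $C$ does not depend on $\delta$. Put $\varepsilon=d/\ell\asymp1/\log d$, so that $\lambda p\asymp\delta/\varepsilon$. By (V1) with $y=d$, we have $\bQ(\tau\le p)\le C\delta+o(1)$. By the first bound in \eqref{eq:lyap} and Markov's inequality, $\bQ(\tau>p,\,U_p\notin I)\le C\delta$. This deals with (a).

For (b), let $p_r=pe^{-r}$, and let $R=O(\log\log d)$ be the first integer with $\lambda p_R\le1$. Say that a duration has class $r<R$ if it lies in $(p_{r+1},p_r]$, and class $R$ if it is at most $p_R$. On class $r$ we have $\zeta\le k_rd$, where $k_r=r+1$ for $r<R$ and $k_R=4\log\log d$.

Assume that $\tau>p$. If the first inequality in (b) fails at a time of class $r$, then $U$ comes within $k_rd$ of $\ell$ by time $p_r$. By (V1), this has probability at most
\[
Ck_r\varepsilon(\delta^{-1}+\lambda p_r).
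\]
If the second inequality fails with $t'-t$ of class $r$, then $U_t<k_rd$ and $U_{t'}>\ell-k_rd$. Cover $[0,p]$ by $\lceil e^r\rceil$ intervals of length $p_r$. Apply (V1) to the one containing $t$, and then (V2) from the first visit to $[0,k_rd]$ in that interval. The probability is at most
\[
Ce^rk_r^2\varepsilon^2(\delta^{-1}+\lambda p_r)(1+\lambda p_r).
\]
For $r\le R$ we have $e^r(1+\lambda p_r)\le C\lambda p\le C/\varepsilon$, and also $\delta e^{-R}\le C\varepsilon$. So (b) fails on $\{\tau>p\}$ with probability at most
\[
C\sum_{r=0}^Rk_r^2\Big(\frac\varepsilon\delta+\delta e^{-r}\Big)\le C\delta+o(1).
\]
The density of $\bQ$ with respect to $\bP$ on $[0,p]$ is at most $d^C$. Hence regularity fails with probability $o(1)$, by \eqref{eq:regular}. We fix $\delta$ so that the set $\cG'$ of regular paths satisfying (a) and (b) has $\bQ(\cG')\ge1/2$.

\emph{Step 3: normalization.} Undoing the change of measure gives
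\[
\bE[f(U_p);\cG']\ge(\tfrac12-o(1))e^{-\lambda p}f(u)\ge e^{-\gamma p}f(u).
\]
Every path of $\cG'$ has a jump. If we further require the first jump to occur by time $s$, the left side becomes a continuous nondecreasing function of $s\in[0,p]$ which vanishes at $0$. We define $\cG(u)$ using the least $s$ for which \eqref{eq:exact} holds.
\end{proof}

\begin{lem}\label{lem:entry}
Let $U_0=0$. Let $\cG_0$ be the set of regular paths on $[0,d^2]$ for which $-D\le U\le3\ell/4$ throughout and $U_{d^2}\ge\ell/4$. Then $\bP(\cG_0)\ge e^{-C(\log d)^2}$.
\end{lem}

\begin{proof}
Let $\chi(\eta)=\log\bE e^{\eta U_1}$. By Lemma~\ref{lem:moments}(i), $\chi'(\eta)=-\gamma+\sigma^2\eta+O(\eta^2)$ and $\chi''(\eta)=O(1)$ near $0$. Choose $\eta$ with $\chi'(\eta)=\ell/(2d^2)$. Then $\eta\asymp(\log d)/d$ and $\chi(\eta)\ge0$.

Tilt $\bP$ by $e^{\eta U_t-t\chi(\eta)}$. Under the new law, Kolmogorov's inequality shows that $|U_t-t\ell/(2d^2)|\le\ell/4$ on $[0,d^2]$ with probability $1-o(1)$. Moreover $e^{-\eta U_t+t\chi(\eta)}$ is a martingale, so $U$ goes below $-D$ with probability at most $e^{-\eta D}=o(1)$. When $U_{d^2}\le\ell$, the density of $\bP$ with respect to the new law is at least $e^{-\eta\ell}\ge e^{-C(\log d)^2}$. It remains to subtract \eqref{eq:regular}.
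\end{proof}

Set $s_0=2D$, $N=d^3$ and $T_j=s_0+d^2+jp$ for $0\le j\le N$. We call the intervals $[0,s_0]$, $[s_0,T_0]$ and $[T_{j-1},T_j]$ \emph{stages}. From now on the level of a path is normalized by $U_{s_0}=0$.

\begin{defn}\label{def:good}
A path is good up to time $T_j$ if the following conditions hold.
\begin{itemize}
\item On $[0,s_0]$ it has at most $d^3$ jumps and satisfies $|\theta\cdot X_t|\le D$.
\item Its increments on $[s_0,T_0]$ belong to $\cG_0$.
\item For $1\le i\le j$, its increments on $[T_{i-1},T_i]$ belong to $\cG(U_{T_{i-1}})$.
\end{itemize}
A path which is good up to time $T_N$ is simply called good.
\end{defn}

The first stage produces many lineages, the second brings them into the strip $[0,\ell]$, and the others keep them there. On a good path, every step $x$ has $|\theta\cdot x|\le2D$, and $|U|\le8D$ during the first stage. There are at most $d^7$ points. Moreover, for $t<t'$,
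\begin{equation}\label{eq:draw}
U_{t'}-U_t\le
\begin{cases}
CD&\text{if }t'-t<b,\\[2pt]
\frac d2\log\min(t'-t,p)-2d+CD&\text{if }t'-t\ge b .
\end{cases}
\end{equation}
The first line follows from regularity. For the second, use $U_{t'}\le3\ell/4$ if $t'\le T_0$. If $t'>T_0$, use the second inequality in (b) when $t$ and $t'$ lie in the same stage, and the first one together with $U_t\ge-8D$ when they do not.

Give each good path the weight $H(X)=f(U_{T_N})e^{-U_{T_N}}$, and set $H=0$ on other paths. By \eqref{eq:tilt} and \eqref{eq:exact}, integrating $H$ against $\nu$ over the continuations of a path which is good up to $T_j$ gives
\begin{equation}\label{eq:mart}
f(U_{T_j})e^{-U_{T_j}}.
\end{equation}
Thus $\mu=\int H\,d\nu$ equals $\mu_1\mu_2$, where $\mu_1$ is the $\nu$-measure of the admissible first stages and $\mu_2=e^{\gamma d^2}\bE[f(U_{d^2});\cG_0]$.

On $[0,s_0]$, the measure $e^{-s_0}\nu$ is the law of a rate $1$ walk with steps uniform in $K$. Since $\int_K(\theta\cdot x)^2dx\le2\Lambda$, Kolmogorov's inequality shows that this walk is admissible with probability $1-o(1)$. With Lemma~\ref{lem:entry}, we obtain
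\begin{equation}\label{eq:mu}
\tfrac12e^{s_0}\le\mu_1\le e^{s_0},\qquad\mu_2\ge e^{-C(\log d)^2}.
\end{equation}

\subsection{Good paths rarely merge}

An open good path $X$ is \emph{clean} if every open good path which shares a point with $X$ agrees with $X$ up to that point. Let $Y$ be the sum of $H(X)$ over the clean paths.

\begin{lem}\label{lem:first}
We have $\E Y\ge\mu/2$.
\end{lem}

\begin{proof}
Let $X=(z_i)$ be a good path. For $i<j$, a \emph{bypass} from $z_i$ to $z_j$ is a path from $z_i$ with last point $z_j$ which has the following properties.
\begin{itemize}
\item It has at least one intermediate point if $j=i+1$.
\item All its steps satisfy $|\theta\cdot x|\le2D$.
\item The path $X$ up to $z_i$, followed by the bypass, satisfies the conditions of Definition~\ref{def:good} on all the stages which end before $t_j$.
\end{itemize}
Suppose that $X$ is open but not clean, and take another open good path which shows this. Let $z_j$ be their first common point at which their pasts differ, and let $z_i$ be the previous common point. Between these points, the other path is a bypass whose intermediate points lie in $\Pi\setminus X$.

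For fixed $X$, let $\beta_{ij}$ be the expected number of bypasses from $z_i$ to $z_j$ with intermediate points in $\Pi$. Let $\widehat\bP$ be the probability measure $H\nu/\mu$. By \eqref{eq:mecke}, it suffices to show that
\begin{equation}\label{eq:goal}
\widehat\bE\sum_{i<j}\beta_{ij}=o(1).
\end{equation}
Write $t=t_j-t_i$, $x=x_j-x_i$ and $\Delta U=U_{t_j}-U_{t_i}$, and let
\[
\psi(y)=\Lambda^{-1}e^{\theta\cdot y}\,1_{\{y\in K,\ |\theta\cdot y|\le2D\}} .
\]
This function has integral at most $1$ and is bounded by $e^{2D}$. Apply \eqref{eq:tilt} to the bypass without its last step. With $X'$ a walk of law $\bP$, this gives
\begin{align}
\beta_{ij}&=\Lambda e^{\Delta U+\gamma t}\,\bE\big[\psi(x-X'_t);\ X'\text{ followed by this step gives a bypass}\big]\label{eq:beta1}\\
&\le\Lambda e^{\Delta U+\gamma t}\sum_ke^{-\Lambda t}\frac{(\Lambda t)^k}{k!}\,\psi^{*(k+1)}(x).\label{eq:beta2}
\end{align}
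The sum runs over $k\ge0$, or over $k\ge1$ if $j=i+1$. For $b\le t\le3p$, Lemma~\ref{lem:young} and a Poisson tail bound show that this sum is at most
\begin{equation}\label{eq:spread}
e^{2D}\big((2e/t)^{d/2}+e^{-ct}\big)\le(6/t)^{d/2},
\end{equation}
uniformly in $x$. We distinguish three cases. Recall that $D=o(d)$ and $\gamma p=O(\log d)$.

\emph{Case 1: $b\le t\le3p$.} By \eqref{eq:draw} and \eqref{eq:spread},
\[
\beta_{ij}\le6^{d/2}e^{-2d+o(d)}\le e^{-d}.
\]

\emph{Case 2: $t>3p$.} Let $T_r$ be the first of the times $T_0,T_1,\dots$ which is at least $t_i$, and let $T_{r'}$ be the last one which is at most $t_j-p$. Then $r\le r'$ and $T_{r'}-T_r\ge t-3p$. In \eqref{eq:beta1}, the walk must satisfy the conditions of all the stages between $T_r$ and $T_{r'}$. By \eqref{eq:exact}, this has conditional probability at most $e^{-\gamma(T_{r'}-T_r)}/\sin(\pi\delta)$. The remaining time $t_j-T_{r'}$ lies in $[p,2p]$, and we apply \eqref{eq:spread} to it. Using \eqref{eq:draw} again,
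\[
\beta_{ij}\le Ce^{\Delta U+3\gamma p}(6/p)^{d/2}\le e^{-d}.
\]
A good path has at most $d^{14}$ pairs of points, so Cases 1 and 2 contribute $o(1)$ to \eqref{eq:goal}.

\emph{Case 3: $t<b$.} The prefactor in \eqref{eq:beta2} is now at most $e^{CD}$, and we average over $X$. The interval $[t_i,t_j]$ lies within two consecutive stages. Under $\widehat\bP$, given the past, the increments during one stage have density at most $e^{CD}$ with respect to $\bP$. Indeed, on admissible increments this density is $e^{S_{s_0}}/\mu_1$ for the first stage, at most $e^{\gamma d^2}/\mu_2$ for the second, and at most $e^{\gamma p}/\sin(\pi\delta)$ for the others.

At the price of a factor $e^{CD}$, we may therefore average under $\bP$ on these two stages, keeping the restriction $|\theta\cdot y|\le2D$ on the steps. Given the jump times, the steps are independent. The restricted mean of $\psi^{*(k+1)}(x)$ is then
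\[
\int\psi^{*(k+1)}(y)\,\psi^{*(j-i)}(y)\,dy\le e^{2D}(3/4)^{d/2}.
\]
The inequality follows from Lemma~\ref{lem:young}, because the integral is the value at $0$ of a convolution of $k+1+j-i\ge3$ copies of $\psi$ or of its reflection. The number of stages and the expected number of pairs in two stages are polynomial in $d$. Hence Case 3 contributes at most $d^Ce^{CD}(3/4)^{d/2}=o(1)$.
\end{proof}

\subsection{Existence of a good path}

\begin{lem}\label{lem:second}
With probability at least $1/36$, there is an open good path.
\end{lem}

\begin{proof}
For a finite path $X$, let $J(X)$ be the $\nu$-integral of $H$ over all continuations of $X$ from its last point. Two clean paths agree up to some point, possibly $(0,0)$, and use disjoint sets of points afterwards. The Mecke formula therefore gives
\[
\E Y^2\le\int J(X)^2\,\nu(dX),
\]
where the integral is over paths on $[0,T_N]$. Let $t$ be the time of the last point of $X$.

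If $t<s_0$, then $J(X)\le e^{s_0-t}\mu_2$. The image of $\nu$ under $X\mapsto t$ is a unit mass at $0$ plus $e^tdt$. By \eqref{eq:mu}, these paths contribute at most
\[
\mu_2^2\Big(e^{2s_0}+\int_0^{s_0}e^{2(s_0-t)}e^tdt\Big)\le2e^{2s_0}\mu_2^2\le8\mu^2 .
\]

If $t\ge s_0$, then $J(X)=0$ unless $U_t\ge-D$. Applying \eqref{eq:tilt} up to the end of the current stage, and \eqref{eq:mart} afterwards, gives
\[
J(X)\le e^{\gamma p-U_t}\le d^Ce^D .
\]
Moreover $\int J\,d\nu\le d^7\mu$, since this integral counts each good path once for each of its points. So these paths contribute at most $d^Ce^D\mu$. This is less than $\mu^2$, because $\mu\ge\frac12e^{2D-C(\log d)^2}$.

Thus $\E Y^2\le9\mu^2$. By Lemma~\ref{lem:first} and the Cauchy--Schwarz inequality, $Y>0$ with probability at least $1/36$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
An \emph{attempt} from $(0,0)$ ends at the first time $T_j$ at which no open path is good up to $T_j$, or at $T_N$ if there is no such time. Its duration $\Theta$ is a stopping time. By Lemma~\ref{lem:second}, $\E\Theta\ge Np/36$.

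At the end of the attempt there is a point $x\in\xi_\Theta$ with
\[
\theta\cdot x\ge(\Lambda-\gamma)\Theta-Cp .
\]
Indeed, we can take $x=0$ if $\Theta=T_0$. If $\Theta=T_j$ with $j\ge1$, we take the endpoint of an open path which is good up to $T_{j-1}$, and use $U_{T_{j-1}}\le\ell\le p$.

Start a new attempt from $(\Theta,x)$, and repeat. The durations are independent and identically distributed, so the law of large numbers gives
\[
h(\theta)\ge\Lambda-\gamma-\frac CN=\Lambda-\frac{\pi^2\sigma^2}{2\ell^2}-\frac2{\delta w}-\frac C{d^3}.
\]
Since $\ell=L+O(d)$, this proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Consequences for the limit shape}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
The moments of $\Upsilon$ give
\[
\Phi(s):=\E e^{s\sqrt{d+2}\,\Upsilon}
=\sum_{j\ge0}\frac{(s^2/2)^j}{j!}\prod_{i=0}^{j-1}\Big(1+\frac{2i}{d+2}\Big)^{-1}
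=e^{s^2/2}\Big(1-\frac{s^4}{4d}+O(d^{-2})\Big).
\]
This holds locally uniformly in $s\in\mathbb C$, so it can be differentiated. The convex function $\Phi(s)/s$ is therefore minimal at $s=1+O(1/d)$, and
\[
c_d=\sqrt{\frac e{d+2}}\Big(1-\frac1{4d}+O(d^{-2})\Big),
\]
which is the stated expansion. At the minimizer, $\sigma^2/\Lambda=s^2\Phi''(s)/\Phi(s)=2+O(1/d)$. Theorem~\ref{thm:main} thus gives $h/h_0=1-\pi^2/L^2+O(1/w)$. By scaling, the branching random walk speed for radius $r$ is $V_dr^{d+1}c_d$. The $\infty$-parent SLFV corresponds to $K=B(0,2r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ellipsoid}]
Normalize $u$ so that $u\cdot x$ has variance $1$ when $x$ is uniform in $K$. The density $\rho$ of $|u\cdot x|$ is nonincreasing and log-concave. Let $\rho_1$ and $\rho_2$ be the uniform and exponential densities on $[0,\infty)$ with second moment $1$, the first one starting at $0$.

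Unless they vanish, $\rho-\rho_1$ and $\rho_2-\rho$ change sign at least twice, because they are orthogonal to $1$ and $y^2$. Monotonicity in the first case, and log-concavity in the second, force the sign pattern $+,-,+$. The function $\cosh(sy)$ is convex in $y^2$. After subtracting the affine function of $y^2$ which agrees with it at the two sign changes, it has the same pattern. Its integral against each difference is therefore nonnegative, that is,
\[
\frac{\sinh(\sqrt3s)}{\sqrt3s}\le\Lambda(su)\le\frac1{1-s^2/2},
\]
the second inequality being for $s<\sqrt2$. Dividing by $s$ and minimizing,
\[
1.567<\sqrt3\,\min_{y>0}\frac{\sinh y}{y^2}\le h_0(u)\le(3/2)^{3/2}<1.838 .
\]
By Theorem~\ref{thm:main}, $h/h_0\to1$ uniformly, and the two inclusions follow.

Let $K=[-\frac12,\frac12]^d$. For a coordinate vector $e_1$, we have $h(e_1)\le\Lambda(4e_1)/4=(\sinh2)/8<0.454$. For the unit diagonal vector $u$, we have $\Lambda(su)\to e^{s^2/24}$. By convexity $h_0(u)\to\sqrt{e/12}>0.475$, and $h(u)$ has the same limit. So $\cW(K)$ is not a ball for large $d$. It has the symmetries of the cube, and hence it is not an ellipsoid.
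\end{proof}

\section{Technical lemmas}\label{sec:tech}

\subsection{Existence of the speed}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
By \eqref{eq:mecke}, $\E\sum_{x\in\xi_t}e^{su\cdot x}\le e^{t\Lambda(su)}$ for every $s$. Hence $\xi_t$ is finite, and Jensen's inequality gives $0\le\E M_t(u)\le th_0(u)$.

For integers $j<k$, restart the process at time $j$ from a maximizer of $u\cdot x$ in $\xi_j$. Let $M_{j,k}$ be the largest increase of $u\cdot x$ which it achieves by time $k$. Then $M_{0,k}\ge M_{0,j}+M_{j,k}$. The law of $(M_{j,j+i})_{i\ge1}$ does not depend on $j$, and for each $k$ the variables $(M_{ik,(i+1)k})_{i\ge0}$ are independent and identically distributed. With the bound on the mean, these are the hypotheses of Liggett's subadditive ergodic theorem \cite{Liggett} for $-M_{j,k}$. It gives almost sure and $L^1$ convergence to a constant along the integers, and monotonicity extends this to all times.

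Finally, $M_t/t$ is the support function of the convex hull of $\xi_t/t$. Convex functions which converge on a countable dense set converge locally uniformly, which proves the last claim.
\end{proof}

\subsection{Moments and convolutions}

We use Borell's lemma \cite{Borell} in the following form: if $V\ne0$ is a linear function of a random vector with log-concave law, then $\E\exp(c|V|/\E|V|)\le2$ for a universal $c>0$.

\begin{lem}\label{lem:moments}
Let $\theta$ be critical, and assume \eqref{eq:slicing}.
\begin{enumerate}
\item[(i)] We have $1\le\Lambda\le e$, $1\le\sigma^2\le C$ and $\int_Ke^{\theta\cdot x+c|\theta\cdot x|}dx\le C$.
\item[(ii)] For $|s|\le c$ and $t\ge0$, we have $\bE e^{sS_t}\le e^{Cs^2t}$.
\item[(iii)] For $t\ge d$, we have $\bP(\sup_{s\le t}|X_s-sm|>C\sqrt{dt})\le e^{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Jensen's inequality gives $\Lambda\ge1$. Convexity of $\log\Lambda$ and \eqref{eq:crit} give $\log\Lambda\le\theta\cdot\nabla\log\Lambda=1$. Let $V=\theta\cdot x$, where $x$ has the log-concave density $\Lambda^{-1}e^{\theta\cdot x}1_K(x)$. Then $\E V=1$, and $\E V^-\le\sup_{y\ge0}ye^{-y}=1/e$. So $1\le\E|V|\le2$. Borell's lemma and $\sigma^2=\Lambda\E V^2$ prove (i). Part (ii) follows from (i) and the identity
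\[
\log\bE e^{sS_t}=t\int_K(e^{-s\theta\cdot x}-1+s\theta\cdot x)\,e^{\theta\cdot x}dx .
\]

Let $u$ be a unit vector. By \eqref{eq:slicing} and Borell's lemma, $\int_Ke^{c|u\cdot x|}dx\le2$. By (i) and H\"older's inequality, $\int_Ke^{c|u\cdot x|}e^{\theta\cdot x}dx\le C$ for a smaller $c$. As above, it follows that
\[
\bE e^{su\cdot(X_t-tm)}\le e^{Cs^2t}\qquad(|s|\le c).
\]
Doob's inequality with $s=c\sqrt{d/t}$ shows that the projection on $u$ exceeds $C\sqrt{dt}$ before time $t$ with probability at most $e^{-3d}$. A union bound over a $\frac12$-net of the unit sphere with at most $5^d$ points gives (iii).
\end{proof}

\begin{lem}\label{lem:young}
Let $\psi_1,\dots,\psi_k:\R^d\to[0,B]$ have integrals at most $1$. Then $\psi_1*\dots*\psi_k\le B(e/k)^{d/2}$. If $k\ge3$, then also $\psi_1*\dots*\psi_k\le B(3/4)^{d/2}$.
\end{lem}

\begin{proof}
The case $k=1$ is clear. For $k\ge2$ and $q=k/(k-1)$, the sharp Young inequality \cite{Beckner,BL} reads
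\[
\|\psi_1*\dots*\psi_k\|_\infty\le\Big(\frac{q^{k-1}}k\Big)^{d/2}\prod_{i=1}^k\|\psi_i\|_q .
\]
The convolution is continuous, and $\|\psi_i\|_q\le B^{1/k}$. Finally, $q^{k-1}/k$ is at most $e/k$, and equals $3/4$ when $k=3$.
\end{proof}

\subsection{The tilted walk in an interval}

Let $\bP^\circ$ be the law of the tilted walk with the jumps satisfying $|\theta\cdot x|>d/2$ removed. On a bounded time interval, it is $\bP$ conditioned on having no such jump. By Lemma~\ref{lem:moments}(i), these jumps occur at rate at most $e^{-cd}$.

\begin{lem}\label{lem:gen}
Let $2d\le\ell\le d^2$, $\lambda=\pi^2\sigma^2/(2\ell^2)$ and $0\le\gamma\le2\lambda$. Let $\cA$ be the generator of $U_t=U_0+S_t-\gamma t$ under $\bP^\circ$. If $g(u)=F(u/\ell)$ for a fixed $F\in C^3([0,1])$, then
\[
\cA g=\frac{\sigma^2}2g''+O(\ell^{-3})\qquad\text{on }[d,\ell-d].
\]
In particular, $f(u)=\sin(\pi u/\ell)$ satisfies $-\cA f/f=\lambda(1+O(1/d))$ on this interval. At the exit time $\tau$ of the interval, $U_\tau\in[d/2,\ell-d/2]$.
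\end{lem}

\begin{proof}
We have
\[
\cA g(u)=(\Lambda-\gamma)g'(u)+\int_{K\cap\{|\theta\cdot x|\le d/2\}}\big(g(u-\theta\cdot x)-g(u)\big)e^{\theta\cdot x}dx .
\]
Expand $g$ to second order, and use \eqref{eq:crit} and Lemma~\ref{lem:moments}(i). The drift $\gamma$ and the Taylor remainder each contribute $O(\ell^{-3})$, and the removed jumps contribute $O(e^{-cd})$. The claim about $f$ follows from $f\ge2d/\ell$ on $[d,\ell-d]$. The last claim holds because the jumps have size at most $d/2$.
\end{proof}

\begin{lem}\label{lem:confine}
Under $\bP$, from any starting point, the probability that $S$ stays in a given interval of length $y\ge0$ for a time $w$ is at most
\[
C\exp\Big(-\frac{\pi^2\sigma^2w}{2(y+2d)^2}\Big).
\]
\end{lem}

\begin{proof}
Let $\ell=y+2d$, and translate the interval to $[d,\ell-d]$. The bound is trivial if $\ell^2>w$. Otherwise we apply Lemma~\ref{lem:gen} with $\gamma=0$.

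The function $g(u)=(u/\ell)(1-u/\ell)$ satisfies $\cA g\le-1/(2\ell^2)$. Starting from $u$, we therefore have $\bE^\circ\tau\le2\ell^2g(u)\le\ell^2f(u)$, and so $\bP^\circ(\tau>\ell^2)\le f(u)$. By the Markov property and the estimate on $\cA f$,
\[
\bP^\circ(\tau>w)\le\bE^\circ[f(U_{w-\ell^2});\tau>w-\ell^2]\le e^{-\lambda(1-C/d)(w-\ell^2)}\le Ce^{-\lambda w}.
\]
Here we used $\lambda\ell^2\le C$ and $\lambda w\le C(\log d)^3$. The last bound also shows that the probability of a removed jump before time $w$, which is at most $we^{-cd}$, is smaller than $e^{-\lambda w}$.
\end{proof}

\end{document}
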